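\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newcommand\pa{\partial}
\newcommand\CI{\mathcal{C}^\infty}
\newcommand\CIc{\mathcal{C}^\infty_c}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\VV{\mathcal V}
\newcommand\GG{\mathcal G}
\newcommand\HH{\mathcal H}
\newcommand\KK{\mathcal K}
\newcommand\DN{\mathcal N}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\dive{\operatorname{div}}
\newcommand\ess{\sigma_{\rm ess}}
\newcommand\vol{d{\rm vol}}
\newcommand\dom{\mathsf d}
\newcommand\ran{\mathsf r}
\newcommand{\ha}{{\textstyle{\frac12}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fredholm conditions on Lie manifolds]{Holonomy and the failure
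of Fredholm conditions on Lie manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Fredholm criterion for manifolds with cylindrical
ends has no extension, in terms of boundary data, to all Lie
manifolds. When the boundary is a single orbit, we show that the
criterion by limit operators holds if, and only if, the holonomy group
is amenable. We construct a three-dimensional Lie manifold, with
Hausdorff groupoid and with the Taylor series of a cylindrical end, on
which it fails for the Laplace operator. We then show that no other
condition at the boundary can take its place. In every dimension $n\ge
6$ there are two Lie structures on one manifold that agree to infinite
order at the boundary and have the same boundary groupoid, and there is
a magnetic Laplacian that is invertible for the first structure and
not Fredholm for the second. As an application, we exhibit a domain on
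which the Dirichlet-to-Neumann map and the boundary integral operator
of the Neumann problem are not Fredholm, although their models at
infinity are invertible.
\end{abstract}

\maketitle \tableofcontents

\section*{Introduction}

The study of an elliptic problem on a non-compact or singular space
usually begins with a Fredholm criterion. On a manifold with
cylindrical ends the criterion is classical: an operator that is
translation invariant near infinity is Fredholm exactly when it is
elliptic and its indicial operator is invertible \cite{Kondratiev,
LockhartMcOwen, MelroseAPS}. Mitrea and Nistor \cite{MN} based the
method of layer potentials for such manifolds on this fact, and they
proposed to carry the method over to manifolds with a Lie structure at
infinity, or {\em Lie manifolds}.

Lie manifolds were introduced by Ammann, Lauter, and Nistor
\cite{ALNera, ALNgeom, ALN}, following a program of Melrose
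\cite{MelroseGST}. They include the manifolds with cylindrical,
conical, and hyperbolic ends, and the spaces obtained by desingularizing
polyhedral domains. A Lie manifold is the interior $M_0$ of a compact
manifold $M$ endowed with a Lie algebra $\VV$ of vector fields. The
Lie algebra integrates to a groupoid $\GG$, and every differential
operator $P$ generated by $\VV$ has {\em limit operators} $P_p$,
$p\in\pa M$, which act on the fibers $\GG_p$ of this groupoid. The
natural extension of the classical criterion reads
\begin{equation}\label{eq.F}
 P \text{ is Fredholm}\quad\Longleftrightarrow\quad
 P \text{ is elliptic and $P_p$ is invertible for all } p\in\pa M.
\end{equation}

To decide which operators on a Lie manifold are Fredholm is one of the
basic problems of the theory, since the index problem and the
computation of essential spectra both depend on it; see
\cite{NistorSurvey}. Criterion \eqref{eq.F} has been proved for
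Hausdorff groupoids under amenability assumptions, in increasing
generality, in \cite{LMN, LN, NistorSurvey, CNQ, Come}; see also
\cite{AZ, SW}. For boundaries that carry a foliation, Rochon
\cite{Rochon} obtained a criterion under additional assumptions on the
foliation. As far as we know, two questions have remained open. Does
\eqref{eq.F} hold on every Lie manifold with Hausdorff groupoid? If it
does not, can it be repaired by using more of the information
available at the boundary, for instance all the unitary representations
of the boundary groupoid, or the full Taylor series of the operator?
We answer both questions in the negative.

The first example can be written down in one line. Let $X$ be a closed
surface of genus two. Let $\omega_1,\omega_2$ be closed one-forms on $X$
with disjoint supports, dual to two disjoint simple closed curves
whose complement is connected. On $X\times[4,\infty)$, consider the
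metric
\begin{equation}\label{eq.metric3}
 g=g_X+e^{2\sqrt t}\Bigl(dt-\omega_1-\frac{\omega_2}{3t^2}\Bigr)^2 .
\end{equation}
Without the two forms this would be a cylindrical end. The variable
$x=1/\log t$ will define the boundary.

\begin{theorem}\label{thm.three}
In every dimension $n\ge3$ there is a Lie manifold with connected
smooth boundary $X$, with a Hausdorff groupoid, and with a compatible
metric, such that:
\begin{enumerate}[(i)]
\item it agrees to infinite order at the boundary with a Lie manifold
whose metric has a cylindrical end;
\item every limit operator of the Laplace operator $\Delta$ is the
Laplace operator of $\hat X\times\RR$, for one covering $\hat X$ of
$X$, and is invertible;
\item $\Delta:H^2(M_0)\to L^2(M_0)$ is not Fredholm.
\end{enumerate}
For $n=3$, the end is given by \eqref{eq.metric3}.
\end{theorem}

Our second result identifies the obstruction. Suppose that $\pa M$ is
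a single orbit of $\VV$, as it is for a cylindrical end. The isotropy
group of $\GG$ at a boundary point is then one-dimensional. We call its
group of components $\Gamma$ the {\em holonomy group}.

\begin{theorem}\label{thm.dichotomy}
Let $(M,\VV)$ be a Lie manifold of dimension at least two whose boundary
is smooth, connected, and a single orbit. Let $\GG$ be a Hausdorff
groupoid of $(M,\VV)$, and let $p\in\pa M$. The following are
equivalent.
\begin{enumerate}[(i)]
\item The holonomy group $\Gamma$ is amenable.
\item The sequence $0\to\KK\to C^*_r(\GG)\to C^*_r(\GG_{\pa M})\to0$
is exact.
\item Criterion \eqref{eq.F} holds for every $P\in\Diff(\VV)$.
\item For some compatible metric,
$\inf\ess(\Delta)=\inf\sigma(\Delta_p)$.
\end{enumerate}
\end{theorem}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are contained
in the works quoted above; the converse is the new part. In dimension
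two $\Gamma$ is cyclic, so the dimension in Theorem~\ref{thm.three} is
the lowest possible for this class of manifolds.

Theorem~\ref{thm.three} might suggest that \eqref{eq.F} only lacks a few
model operators. Our main result shows that no list of model operators
built from the boundary will do.

\begin{theorem}\label{thm.main}
In every dimension $n\ge6$ there is a compact manifold $M$ with
connected boundary, two Lie structures $\VV^0,\VV^1$ on $M$ with
compatible metrics and Hausdorff groupoids $\GG^0,\GG^1$, and a smooth
real one-form $\omega$ on $M$ with the following properties. Let
$P^\epsilon=(d-i\omega)^*(d-i\omega)$ be formed with the metric of
$\VV^\epsilon$, for $\epsilon=0,1$.
\begin{enumerate}[(i)]
\item The two structures agree to infinite order at $\pa M$, and $P^0$
and $P^1$ have the same Taylor series there.
\item The groupoids $\GG^0$ and $\GG^1$ have the same restriction to
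$\pa M$, and $P^0_p=P^1_p$ for all $p\in\pa M$. These limit operators
are invertible.
\item $P^0:H^2\to L^2$ is invertible, while $P^1:H^2\to L^2$ is not
Fredholm.
\end{enumerate}
\end{theorem}

Thus Fredholmness on a Lie manifold is not a function of the principal
symbol at the boundary, the indicial operator, the boundary groupoid,
and the Taylor series of all the data, even taken together. A criterion
valid on all Lie manifolds has to use information from the interior. We
do not propose such a criterion here, and we do not know whether
Theorem~\ref{thm.main} holds in dimensions three to five.

The mechanism has its origin in coarse geometry. Higson, Lafforgue, and
Skandalis \cite{HLS} used finite quotients of a non-amenable group to
produce groupoids for which the sequence of reduced algebras is not
exact. Roe's warped cones \cite{Roe} show a similar behavior for dense
subgroups of compact groups, and Dru\c tu and Nowak \cite{DN} used a
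spectral gap to construct non-compact ghost projections on them. Our
structure $\VV^0$ is a smooth version of a warped cone, with a
different radial scale, and we take the idea of using a spectral gap
from \cite{DN}. The new ingredient is to let a free group act on the
{\em radial} variable. The action is invisible in the Taylor series at
the boundary, yet it moves points arbitrarily far in the metric. Three
published results enter the proofs: the theorem of Brooks on
non-amenable coverings \cite{Brooks}, White's theorem on free groups of
algebraic functions \cite{White}, and the spectral gap theorem of
Bourgain and Gamburd \cite{BG}. Each is stated where it is used.

The paper is organized as follows. Section~\ref{sec.lie} fixes the
terminology and makes precise what we mean by boundary data.
Section~\ref{sec.orbit} contains the proof of
Theorem~\ref{thm.dichotomy}. In Section~\ref{sec.ends} we construct
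our Lie structures and their groupoids. Section~\ref{sec.spectrum}
establishes two spectral estimates, from which
Theorems~\ref{thm.three} and~\ref{thm.main} follow. In
Section~\ref{sec.neumann} we return to layer potentials and to the
Dirichlet-to-Neumann map.

\section{Lie manifolds and limit operators\label{sec.lie}}

We collect here the definitions that we need from \cite{ALN, CNQ}. The
general theory allows corners, but all our manifolds have smooth
boundary.

\subsection{Lie structures and their groupoids}
Let $M$ be a compact connected manifold with boundary and let $M_0$ be
its interior.

\begin{definition}
A {\em Lie structure} on $M$ is a Lie algebra $\VV$ of smooth vector
fields tangent to $\pa M$ that is a finitely generated projective
$\CI(M)$-module and contains all vector fields with compact support in
$M_0$. The pair $(M,\VV)$ is called a {\em Lie manifold}.
\end{definition}

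We have $\VV=\Gamma(A)$ for a Lie algebroid $A\to M$, whose anchor
$\varrho:A\to TM$ is an isomorphism over $M_0$. A metric on $A$ induces
a complete metric on $M_0$, which is called {\em compatible}. We write
$\Diff(\VV)$ for the algebra generated by $\VV$ and $\CI(M)$. An
operator in this algebra is {\em elliptic} if its principal symbol is
invertible on $A^*\smallsetminus0$. On any complete manifold, $\Delta=d^*d$
and $H^s$ is the domain of $(1+\Delta)^{s/2}$. An operator of order $k$
is regarded as a map $H^k\to L^2$.

By a {\em groupoid of} $(M,\VV)$ we mean a Lie groupoid
$\GG\rightrightarrows M$ with Lie algebroid $A$, whose restriction to
$M_0$ is the pair groupoid $M_0\times M_0$ and whose fibers
$\GG_p=\dom^{-1}(p)$ are connected. Here $\dom$ and $\ran$ are the
domain and range maps. Such a groupoid always exists \cite{Debord},
though it need not be Hausdorff. The groupoids of our examples will be
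constructed directly.

Sections of $A$ define right invariant vector fields on the fibers
$\GG_p$, and this correspondence preserves brackets. Each
$P\in\Diff(\VV)$ therefore defines an operator $P_p$ on $\GG_p$. For
$p\in\pa M$, this is the {\em limit operator} of $P$ at $p$. A metric on
$A$ also defines a complete metric on $\GG_p$, and $\Delta_p$ is the
Laplace operator of that metric.

Let $\omega$ be a smooth real one-form on $M$, and let $Y_1,\dots,Y_n$
be a local orthonormal frame of $A$. With $\nabla_k=Y_k-i\omega(Y_k)$,
the magnetic Laplacian is
\begin{equation}\label{eq.magnetic}
 P=(d-i\omega)^*(d-i\omega)
 =-\sum_k\bigl(\nabla_k^2+\dive(Y_k)\nabla_k\bigr),
\end{equation}
where $\dive(Y_k)=\sum_l\langle[Y_l,Y_k],Y_l\rangle$. It is an elliptic
element of $\Diff(\VV)$, and $P_p$ is the magnetic Laplacian of the
form $\ran^*\omega$ on $\GG_p$. The operator $P$ is self-adjoint with
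domain $H^2(M_0)$. For real $\lambda$, it follows that $P-\lambda$ is
Fredholm if, and only if, $\lambda\notin\ess(P)$. We shall use the
following standard fact.

\begin{lemma}\label{lemma.test}
If $0\ne u_k\in\CIc(M_0)$ have pairwise disjoint supports, then
$$
 \inf\ess(P)\le\liminf_{k\to\infty}\,\langle Pu_k,u_k\rangle/\|u_k\|^2 .
$$
\end{lemma}

\begin{proof}
If $\lambda<\inf\ess(P)$, the spectral projection of $P$ onto
$(-\infty,\lambda]$ has finite rank. It therefore tends to zero on the
orthonormal sequence $u_k/\|u_k\|$, and so the right-hand side is at
least $\lambda$.
\end{proof}

\subsection{Taylor series at the boundary}
A smooth function, or section, is {\em flat} if it vanishes to infinite
order on $\pa M$.

\begin{definition}\label{def.agree}
Two Lie structures on $M$, with algebroids $A,A'$ and with compatible
metrics, {\em agree to infinite order} if there is an isometric bundle
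isomorphism $J:A\to A'$, defined near $\pa M$, such that
$$
 \varrho'(Js)-\varrho(s)\qquad\text{and}\qquad[Js,Js']-J[s,s']
$$
are flat for all smooth sections $s,s'$ of $A$.
\end{definition}

By the Leibniz rule, it is enough to check this on local frames. In a
local frame, every $P\in\Diff(\VV)$ is uniquely a sum $\sum a_\alpha
Y_1^{\alpha_1}\cdots Y_n^{\alpha_n}$. The operators with flat
coefficients form an ideal, and we call the class of $P$ modulo this
ideal the {\em Taylor series} of $P$. The product of two Taylor series
is computed from the Taylor series of the anchor and of the bracket.
Hence $J$ identifies the algebras of Taylor series of the two
structures. Formula \eqref{eq.magnetic} then gives the following.

\begin{lemma}\label{lemma.taylor}
If two Lie structures agree to infinite order, then their magnetic
Laplacians for a given one-form $\omega$ have the same Taylor series.
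\end{lemma}

\section{Boundaries that consist of one orbit\label{sec.orbit}}

In this section $X=\pa M$ is connected and $\varrho$ maps $A|_X$ onto
$TX$. We fix a compatible metric and a groupoid $\GG$. We shall compare
the spectrum of $\Delta$ with that of one Schr\"odinger operator on
$X$, and the spectrum of $\Delta_p$ with that of its lift to a covering.

\subsection{The structure of the end}
Choose a collar $X\times[0,2\delta)$, with coordinates $(q,x)$ and with
projection $\varpi$ onto $X$. If $\delta$ is small, the bundle map
$d\varpi\circ\varrho:A\to\varpi^*TX$ is onto. Its kernel is a line
bundle $L$, which for $x>0$ is spanned by $\pa_x$. Thus $L$ has a unit
section
$$
 e=-a\,\pa_x,\qquad a>0\ \text{ for }x>0,\qquad a=0\ \text{ for }x=0,
$$
with $a$ smooth. The bundle $L^\perp$ is isomorphic to $\varpi^*TX$,
so it defines metrics $g_x$ on $X$ that depend smoothly on $x$. We
endow $X$ with the metric $g_0$.

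Let $\tilde Z\in\Gamma(L^\perp)$ be the lift of a vector field $Z$ on
$X$. The bracket $[\tilde Z,e]$ belongs to $\VV$ and projects to zero
on $X$. It is also $\CI(X)$-linear in $Z$. Consequently,
\begin{equation}\label{eq.c}
 [\tilde Z,e]=c_x(Z)\,e
\end{equation}
for a smooth family $c_x$ of one-forms on $X$. For a covering $X'$ of
$X$, we set
$$
 \mu(X')=\inf\Bigl\{\int_{X'}|d\psi+\ha c_0\psi|^2\ :\
 \psi\in\CIc(X';\RR),\ \int_{X'}\psi^2=1\Bigr\}.
$$

\begin{proposition}\label{prop.upper}
We have $\inf\ess(\Delta)\le\mu(X)$.
\end{proposition}

\begin{proof}
Let $\tau(q,x)=\int_x^\delta a(q,x')^{-1}dx'$. Since $a=O(x)$, the pair
$(q,\tau)$ identifies $X\times(0,\delta]$ with $X\times[0,\infty)$.
Moreover, $x\to0$ uniformly as $\tau\to\infty$. We have $e\tau=1$, and
the Riemannian measure is $(1+o(1))\,\vol_X\,d\tau$. Equation
\eqref{eq.c} gives $\pa_\tau(\tilde Z\tau)=-c_x(Z)$. Hence
\begin{equation}\label{eq.Ztau}
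 \tilde Z\tau=-c_0(Z)\,\tau+o(\tau),\qquad\tau\to\infty,
\end{equation}
uniformly in $q$ and in $|Z|\le1$.

Fix real functions $0\ne\psi\in\CI(X)$ and $0\ne\phi\in\CIc((1,2))$.
For large $R$, let
$$
 u_R=\psi(q)\,\tau^{-1/2}\,\phi(R^{-1}\log\tau).
$$
On the set $e^R\le\tau\le e^{2R}$, which contains the support of $u_R$,
Equation \eqref{eq.Ztau} gives
$$
 \tilde Zu_R=\tau^{-1/2}\Bigl(\bigl(Z\psi+\ha c_0(Z)\psi\bigr)\,
 \phi(R^{-1}\log\tau)+o(1)\Bigr),\qquad eu_R=O(\tau^{-3/2}),
$$
as $R\to\infty$. This set has mass $R$ for the measure $d\tau/\tau$.
Therefore
$$
 \|u_R\|^2=R\bigl(\|\phi\|^2\|\psi\|^2+o(1)\bigr),\qquad
 \|du_R\|^2=R\bigl(\|\phi\|^2\|d\psi+\ha c_0\psi\|^2+o(1)\bigr).
$$
We conclude by Lemma~\ref{lemma.test}, with $R=2^k$.
\end{proof}

\subsection{The limit operator}
Let $p\in X$, let $G$ be the isotropy group of $\GG$ at $p$, and let
$G^0$ be its identity component. The Lie algebra of $G$ is $L_p$, so
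$G^0$ is a line or a circle. The map $\ran:\GG_p\to X$ is a principal
$G$-bundle. Thus
$$
 \hat X=\GG_p/G^0
$$
is a connected Galois covering of $X$, with group $\Gamma=G/G^0$.

\begin{proposition}\label{prop.lower}
We have $\inf\sigma(\Delta_p)\ge\mu(\hat X)$.
\end{proposition}

\begin{proof}
The map $\GG_p\to\hat X$ is a Riemannian submersion. The right
invariant vector field defined by $e$ is a unit vector field along its
fibers, and the fields defined by the $\tilde Z$ are horizontal. They
satisfy $[\tilde Z,e]=c_0(Z)e$. Hence the Lie derivative along $\tilde
Z$ of the length element $ds$ of the fibers is $-c_0(Z)\,ds$.

For $u\in\CIc(\GG_p)$, let $w=(\int|u|^2ds)^{1/2}$, the integral being
taken over the fibers. This is a compactly supported Lipschitz function
on $\hat X$, with $\|w\|=\|u\|$, and
$$
 Z(w^2)=2\operatorname{Re}\int\bar u\,\tilde Zu\,ds-c_0(Z)\,w^2 .
$$
The Cauchy--Schwarz inequality gives $|Zw+\frac12c_0(Z)w|^2\le\int|\tilde
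Zu|^2ds$ wherever $w>0$. The left-hand side vanishes almost everywhere
on $\{w=0\}$. Summing over an orthonormal frame of $\hat X$ and
integrating, we obtain $\|du\|^2\ge\mu(\hat X)\|u\|^2$.
\end{proof}

We now use the theorem of Brooks \cite{Brooks}: {\em if $\hat X$ is a
Galois covering of a closed Riemannian manifold and its group is not
amenable, then the bottom $\lambda_0(\hat X)$ of the spectrum of its
Laplace operator is positive.}

\begin{lemma}\label{lemma.strict}
If $\Gamma$ is not amenable, then $\mu(\hat X)>\mu(X)$.
\end{lemma}

\begin{proof}
The quadratic form that defines $\mu$ is that of the Schr\"odinger
operator $\Delta+\frac14|c_0|^2+\frac12d^*c_0$. Let $\psi_0>0$ be its
ground state on $X$, lifted to $\hat X$. For real $\eta\in\CIc(\hat X)$
and $\psi=\psi_0\eta$, an integration by parts gives
$$
 \|d\psi+\ha c_0\psi\|^2-\mu(X)\|\psi\|^2=\int_{\hat X}\psi_0^2\,|d\eta|^2
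 \ge\frac{\min\psi_0^2}{\max\psi_0^2}\,\lambda_0(\hat X)\,\|\psi\|^2 .
 \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.dichotomy}]
We first recall the two known implications. If $\Gamma$ is amenable,
then so is $G$, because $G^0$ is abelian. The groupoid $\GG_X$ is
transitive with isotropy group $G$, so its full and reduced
$C^*$-algebras coincide \cite{MRW}. The sequence of full algebras is
always exact, and (ii) follows; see \cite[Section 2]{CNQ}.

Assume (ii). Since $\GG$ is Hausdorff and $M_0$ is dense, the
representation of $C^*_r(\GG)$ on $L^2(M_0)$ is faithful \cite{KS}. The
regular representation $\pi_p$ is faithful on $C^*_r(\GG_X)$, since $X$
is one orbit. Thus, for $b\in C^*_r(\GG)$, the operator $1+b$ is
Fredholm on $L^2(M_0)$ if, and only if, $1+\pi_p(b)$ is invertible. By
\cite[Section 4]{CNQ}, this property of a Hausdorff Lie groupoid implies
\eqref{eq.F} for all its pseudodifferential operators, and in
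particular for $\Diff(\VV)$. This is (iii).

Applying (iii) to $\Delta-\lambda$ gives $\ess(\Delta)=\sigma(\Delta_p)$,
and hence (iv). Finally, if $\Gamma$ is not amenable, then
Propositions~\ref{prop.upper} and~\ref{prop.lower} and
Lemma~\ref{lemma.strict} give
$$
 \inf\ess(\Delta)\le\mu(X)<\mu(\hat X)\le\inf\sigma(\Delta_p)
$$
for every compatible metric. So (iv) implies (i).
\end{proof}

\section{Ends with free holonomy\label{sec.ends}}

It remains to see that non-amenable holonomy is compatible with a
smooth Lie structure and a Hausdorff groupoid. One construction will
serve for both Theorem~\ref{thm.three} and Theorem~\ref{thm.main}.

\subsection{The data}
Let $W$ be a compact connected manifold with connected boundary $X$,
and fix a metric $g_X$. We assume that $X$ contains two disjoint,
closed, connected, two-sided hypersurfaces $C_1,C_2$ whose union has
connected complement. The product of a handlebody of genus two with a
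torus is an example, and it exists in every dimension $\ge3$.

Choose disjoint collars $C_j\times[0,1]\subset X$. Let
$B:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$.
Define $\omega_j=B'(s)\,ds$ on the $j$th collar and $\omega_j=0$
elsewhere. Recording the successive crossings of a loop with $C_1$ and
$C_2$ defines an epimorphism of $\pi_1(X)$ onto the free group $F$ on
two generators $a_1,a_2$. From now on, $\hat X$ is the corresponding
covering. By the theorem of Brooks,
\begin{equation}\label{eq.brooks}
 \lambda_0(\hat X)>0 .
\end{equation}

Let $K$ be either the trivial group or $SU(2)$, with a bi-invariant
metric and with Lie algebra $\mathfrak k$. Put $m=1+\dim K$. If
$K=SU(2)$, let $\xi_1,\xi_2\in\mathfrak k$ be such that their
exponentials are the unit quaternions
$$
 \gamma_1=(1+2\mathbf i)/\sqrt5,\qquad\gamma_2=(1+2\mathbf j)/\sqrt5 .
$$
These generate a free group \cite{LPS}. If $K$ is trivial, let
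$\xi_j=0$. We regard $\xi_j$ as the right invariant vector field whose
flow is $y\mapsto\exp(s\xi_j)y$. Let $E_1,\dots,E_{m-1}$ be an
orthonormal frame of left invariant vector fields. They commute with
$\xi_1$ and $\xi_2$.

Identify a collar of $X$ in $W$ with $X\times(2,\infty]$, in such a way
that $x=1/\log t$ is a smooth defining function of the boundary. Let
$$
 M=W\times K,\qquad T=K\times(2,\infty),\qquad
 \overline T=K\times(2,\infty],\qquad f(t)=e^{-\sqrt t}.
$$
Then $X\times\overline T$ is a collar of $\pa M$.

A function $u$ of $t$, and of parameters $\zeta$, will be called a {\em
symbol of order} $\nu$ if $\pa_t^k\pa_\zeta^\alpha u=O(t^{\nu-k})$ as
$t\to\infty$, for all $k$ and $\alpha$, locally uniformly in $\zeta$.
Since $\pa_x=-(\log t)^2\,t\pa_t$, {\em a symbol of negative order
extends to a smooth flat function of $x$}. This applies to $f$, to
$f'$, and to $f'/f=-1/(2\sqrt t)$. The vector field
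$\pa_t=-x^2e^{-1/x}\pa_x$ is also smooth and flat.

\subsection{The Lie structures}
Let $\beta(t)$ be a smooth function that equals $0$ for $t\le3$ and $1$
for $t\ge4$. For $\epsilon\in\{0,1\}$, define vector fields on
$\overline T$ by
$$
 v_j=\xi_j+\beta_j\pa_t,\qquad\beta_1=\epsilon\beta,\qquad
 \beta_2=\epsilon\beta/(3t^2),
$$
and
$$
 e_0=f\pa_t,\qquad e_k=fE_k\quad(1\le k<m).
$$
For a vector field $Z$ on $X$, let
$$
 \tilde Z=Z+\omega_1(Z)\,v_1+\omega_2(Z)\,v_2 .
$$
We denote by $\VV^\epsilon$ the module of those smooth vector fields on
$M$ that, on $X\times\overline T$, are combinations of the $\tilde Z$
and the $e_k$ with smooth coefficients.

\begin{proposition}\label{prop.lie}
Each $\VV^\epsilon$ is a Lie structure on $M$. Choose compatible metrics
such that, for $t\ge4$, the $e_k$ and the lifts $\tilde Z$ of an
orthonormal frame of $X$ are orthonormal. Then $\VV^0$ and $\VV^1$
agree to infinite order.
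\end{proposition}

\begin{proof}
These vector fields are smooth and tangent to $\pa M$, and they form a
frame in the interior. So the module is locally free and contains all
vector fields supported in the interior. The forms $\omega_j$ are
closed and $\omega_1\wedge\omega_2=0$, whence
\begin{equation}\label{eq.flat}
 [\tilde Z,\tilde Z']=\widetilde{[Z,Z']} .
\end{equation}
For $k,l\ge1$, the remaining brackets are determined by
\begin{equation}\label{eq.brackets}
\begin{gathered}
 {}[v_j,e_0]=(\beta_jf'/f-\beta_j')\,e_0,\qquad
 [v_j,e_k]=\beta_j(f'/f)\,e_k,\\
 [e_0,e_k]=f'e_k,\qquad[e_k,e_l]=f\cdot f[E_k,E_l].
\end{gathered}
\end{equation}
Each of these is a combination of $e_0,\dots,e_{m-1}$ with smooth flat
coefficients. Hence $\VV^\epsilon$ is a Lie algebra.

Let $J$ send the frame of $\VV^0$ to the corresponding frame of
$\VV^1$. The anchors differ by multiples of the flat vector field
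$\pa_t$. By \eqref{eq.flat} and \eqref{eq.brackets}, the brackets
differ by flat sections.
\end{proof}

We fix these metrics. For $t\ge4$, the Riemannian measure is
\begin{equation}\label{eq.volume}
 f(t)^{-m}\,\vol_X\,\vol_K\,dt
\end{equation}
for both values of $\epsilon$. If $K$ is trivial, the metric of $\VV^1$
is \eqref{eq.metric3}. The metric of $\VV^0$ is then $g_X+(dt/f)^2$,
which is a cylindrical end.

\subsection{The holonomy}
The fields $v_j$ are complete on $\overline T$. We let $F$ act on
$\overline T$ by $a_j\mapsto\exp(v_j)$. The action has the form
$$
 \gamma(y,t)=(\rho(\gamma)y,\,h_\gamma(t)),
$$
where $\rho:F\to K$ is a homomorphism. If $\epsilon=0$, then
$h_\gamma(t)=t$. If $\epsilon=1$ and $t\ge4$, then
$$
 h_{a_1}(t)=t+1,\qquad h_{a_2}(t)=(t^3+1)^{1/3}.
$$
In either case, $h_\gamma(t)-t$ is given for large $t$ by a convergent
power series in $1/t$.

\begin{lemma}\label{lemma.faithful}
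Assume that $K=SU(2)$ or that $\epsilon=1$. If $\gamma\ne\gamma'$, then
either $\rho(\gamma)\ne\rho(\gamma')$, or there is $N$ such that
$|h_\gamma(t)-h_{\gamma'}(t)|\ge t^{-N}$ for all large $t$.
\end{lemma}

\begin{proof}
If $K=SU(2)$, then $\rho$ is injective. Let $\epsilon=1$. Because of
the power series expansions, it is enough to show that the germ of
$h_\gamma$ at infinity is not the identity when $\gamma\ne1$.

We use White's theorem \cite{White}: {\em the homeomorphisms
$\alpha(t)=t+1$ and $\kappa(t)=t^3$ of $\RR$ generate a free group of
rank two.} Its consequence for germs is known, see \cite[Section
7]{CCGS}, and we recall the argument. The maps $\alpha$ and
$\kappa^{-1}\alpha\kappa$ also generate a free group. So $h_\gamma$
coincides for large $t$ with a word $h$ in $\alpha$ and $\kappa$ that is
not the identity of $\RR$. By induction on the length of this word, for
every $t_*\in\RR$ there is $k$ such that $s\mapsto h(t_*+s^{3^k})$ is
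analytic near $s=0$. The interior of the set $\{h(t)=t\}$ is therefore
closed, and so it is empty.
\end{proof}

\subsection{The groupoid}
For $z=(y,t)\in T$ and $w=(w_0,w')\in\RR\times\mathfrak k=\RR^m$, we
write
$$
 z\cdot w=\bigl(y\exp(f(t)w'),\ t+f(t)w_0\bigr).
$$
For $w$ in a fixed ball and $t$ large, $w\mapsto z\cdot w$ is an open
embedding into $T$.

\begin{lemma}\label{lemma.charts}
The map $(z,w)\mapsto z\cdot w$ extends smoothly to $t=\infty$, where
$z\cdot w=z$. For $\gamma\in F$, for bounded $w,\tilde w$, and for large
$t$, we have
$$
 (z\cdot w)\cdot\tilde w=z\cdot\Phi(z,w,\tilde w),\qquad
 \gamma(z\cdot w)=(\gamma z)\cdot\Psi_\gamma(z,w).
$$
The maps $\Phi$ and $\Psi_\gamma$ are smooth up to $t=\infty$, where
$\Phi=w+\tilde w$ and $\Psi_\gamma=w$.
\end{lemma}

\begin{proof}
Let $u$ be a symbol of order $0$. Then $\log(1+u/t)$ and
\begin{equation}\label{eq.ratio}
 \frac{f(t+u)}{f(t)}-1=\exp\Bigl(\frac{-u}{\sqrt{t+u}+\sqrt t}\Bigr)-1
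\end{equation}
are symbols of negative order. The first assertion follows from
$1/\log(t+u)=x/(1+x\log(1+u/t))$, with $u=fw_0$.

Put $f=f(t)$ and $\tilde f=f(t+fw_0)$. The components of $\Phi$ are
$$
 \Phi_0=w_0+(\tilde f/f)\,\tilde w_0,\qquad
 \Phi'=f^{-1}\log\bigl(\exp(fw')\exp(\tilde f\tilde w')\bigr).
$$
By the Campbell--Hausdorff formula, $\Phi'$ is the sum of $w'+(\tilde
f/f)\tilde w'$ and of $f$ times a smooth function of $f$, $w'$, and
$(\tilde f/f)\tilde w'$. With $h=h_\gamma$, the components of
$\Psi_\gamma$ are
$$
 \Psi_{\gamma,0}=\frac{f(t)}{f(h(t))}\,w_0\int_0^1h'(t+sfw_0)\,ds,\qquad
 \Psi_\gamma'=\frac{f(t)}{f(h(t))}\,w' .
$$
Now $h(t)-t$ is a symbol of order $0$, and $h'-1$ has negative order.
So \eqref{eq.ratio} shows that $\Phi-w-\tilde w$ and $\Psi_\gamma-w$ are
symbols of negative order.
\end{proof}

\begin{theorem}\label{thm.groupoid}
Assume that $K=SU(2)$ or that $\epsilon=1$. Then $(M,\VV^\epsilon)$ has
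a Hausdorff groupoid $\GG^\epsilon$. Its restriction to the boundary is
\begin{equation}\label{eq.boundary}
 \GG^\epsilon_{\pa M}=\bigl((\hat X\times\hat X\times K)/F\bigr)\times\RR^m,
\end{equation}
which does not depend on $\epsilon$. For $p\in\pa M$, the fiber
$\GG^\epsilon_p$ is the Riemannian product $\hat X\times\RR^m$.
\end{theorem}

\begin{proof}
We first construct a groupoid over $\overline T$. As a set,
$$
 \HH=(T\times T)\sqcup(F\times K\times\RR^m).
$$
The first part is the pair groupoid. In the second part, $(\gamma,y,w)$
is an arrow from $(y,\infty)$ to $(\rho(\gamma)y,\infty)$, and
$$
 (\gamma',\rho(\gamma)y,\tilde w)\,(\gamma,y,w)=(\gamma'\gamma,y,w+\tilde w).
$$
For $\gamma\in F$ and $R>0$, and for $t_*$ large depending on both, we
define a chart on the set $\{(z,w):|w|<R,\ t_*<t\le\infty\}$ by
$$
 \chi_\gamma(z,w)=\bigl((\gamma z)\cdot w,\,z\bigr)\quad(t<\infty),\qquad
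 \chi_\gamma((y,\infty),w)=(\gamma,y,w).
$$
For $t<\infty$ these charts are compatible with $T\times T$, and charts
with different $\gamma$ have no boundary point in common. So $\HH$ is a
manifold with boundary, and $\dom$ is a submersion. By
Lemma~\ref{lemma.charts}, the range map is smooth, and so is the
product, which is given by
$$
 \chi_{\gamma'}\bigl((\gamma z)\cdot w,\tilde w\bigr)\,\chi_\gamma(z,w)
 =\chi_{\gamma'\gamma}\bigl(z,\,
 \Phi(\gamma'\gamma z,\Psi_{\gamma'}(\gamma z,w),\tilde w)\bigr).
$$
The inverse is obtained by taking $\gamma'=\gamma^{-1}$ and solving
$\Phi=0$ for $\tilde w$. It is smooth by the implicit function theorem.
Thus $\HH$ is a Lie groupoid. Differentiating $z\cdot w$ at $w=0$, we
see that its Lie algebroid has the frame $e_0,\dots,e_{m-1}$.

We claim that $\HH$ is Hausdorff. Only boundary arrows with
$\gamma\ne\gamma'$ need to be separated. For $|w|<R$, both coordinates
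of $(\gamma z)\cdot w$ are within $O(f(t))$ of those of $\gamma z$. Since
$f$ decays faster than any power of $t$, Lemma~\ref{lemma.faithful}
shows that the charts $\chi_\gamma$ and $\chi_{\gamma'}$ have disjoint
images when $t_*$ is large. This proves the claim.

We now pass to $M$. By \eqref{eq.flat}, the fields $\tilde Z$ define a
flat connection on the bundle $X\times\overline T\to X$. Parallel
transport across the $j$th collar is $\exp(v_j)$. The connection
therefore becomes trivial over $\hat X$, and
$$
 X\times\overline T\simeq(\hat X\times\overline T)/F,
$$
the horizontal leaves being the images of the sets $\hat X\times\{z\}$.
Locally, this identification is given by compositions of flows of $v_1$
and $v_2$. By \eqref{eq.brackets}, such a flow multiplies each $e_k$ by
a smooth function that equals $1$ at $t=\infty$. Hence the lift of
$\VV^\epsilon$ to $\hat X\times\overline T$ is generated by the vector
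fields of $\hat X$ and the $e_k$. Moreover, the lifted metric on the
algebroid is the product metric at $t=\infty$.

Each $\gamma\in F$ defines a smooth bisection $s_\gamma$ of $\HH$, which
is $z\mapsto(\gamma z,z)$ in the interior and $\chi_\gamma(z,0)$ near the
boundary. Let $F\times F$ act on $\hat X\times\hat X\times\HH$ by
$$
 (\gamma,\gamma')(q,q',g)=(\gamma q,\ \gamma'q',\ s_\gamma\,g\,s_{\gamma'}^{-1}).
$$
This action is free and proper, because it is so on $\hat X\times\hat
X$. The quotient is a Hausdorff Lie groupoid over $X\times\overline T$,
in which one multiplies representatives whose middle points match. It
integrates $\VV^\epsilon$, and over $X\times T$ it is the pair groupoid.

We glue this quotient to $M_0\times M_0$ along $(X\times T)^2$ to obtain
$\GG^\epsilon$. Two arrows with different endpoints are separated by the
continuous map $(\ran,\dom)$. Two arrows with the same endpoints lie in
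one of the two open pieces. So $\GG^\epsilon$ is Hausdorff.

A boundary arrow has a representative whose $F$-component is the
identity, and this representative is unique up to the diagonal action
of $F$. This gives \eqref{eq.boundary} and the description of the
fibers, which are connected. At $t=\infty$ we have $v_j=\xi_j$, so none
of these identifications depends on $\epsilon$.
\end{proof}

\section{The essential spectrum\label{sec.spectrum}}

We keep the notation of the previous section. Let $\alpha$ be a smooth
real one-form on $M$ that coincides with the pull-back of $\omega_1$ on
$X\times\overline T$. For $\theta\in\RR$, let
$$
 \nabla=d-i\theta\alpha,\qquad P^\epsilon_\theta=\nabla^*\nabla,
$$
the adjoint being taken for the metric of $\VV^\epsilon$. On the end,
$\nabla_{e_k}=e_k$ and $\nabla_{\tilde Z}=\tilde Z-i\theta\omega_1(Z)$.

\begin{lemma}\label{lemma.limit}
Under the assumptions of Theorem~\ref{thm.groupoid}, the limit
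operators of $P^\epsilon_\theta$ do not depend on $\epsilon$. They are
unitarily equivalent to the Laplace operator of $\hat X\times\RR^m$, and
they are invertible.
\end{lemma}

\begin{proof}
Each limit operator is the magnetic Laplacian on $\hat X\times\RR^m$ of
the lift of $\theta\omega_1$. The period of $\omega_1$ on a loop is the
exponent sum of $a_1$ in the corresponding word, so this lift is exact.
A gauge transformation therefore turns the operator into the Laplace
operator, whose spectrum is $[\lambda_0(\hat X),\infty)$. We conclude by
\eqref{eq.brooks}.
\end{proof}

\subsection{Approximate zero modes}
When $\epsilon=1$, crossing $C_1$ increases $t$ by one. An oscillation in
$t$ can then cancel the magnetic potential, and it costs almost no
energy because $|e_0t|=f(t)$ is small.

\begin{proposition}\label{prop.zero}
If $\epsilon=1$ or $\theta=0$, then $0\in\ess(P^\epsilon_\theta)$.
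\end{proposition}

\begin{proof}
Fix $0\ne\phi\in\CIc((1,2))$ and let
$$
 u_R=e^{i\theta t}f(t)^{m/2}\phi(t/R),\qquad R\ge4 .
$$
By \eqref{eq.volume}, $\|u_R\|^2$ is a positive constant times $R$. For
$R\le t\le2R$, we have
$$
 \pa_tu_R=i\theta u_R+O(R^{-1/2}f^{m/2}),
$$
because $f'/f=-1/(2\sqrt t)$. Since $u_R$ depends only on $t$,
$$
 \nabla_{\tilde Z}u_R=i\theta\bigl((\beta_1-1)\,\omega_1(Z)
 +\beta_2\,\omega_2(Z)\bigr)u_R+O(R^{-1/2}f^{m/2}).
$$
Our assumption gives $\theta(\beta_1-1)=0$, and $\beta_2=O(R^{-2})$.
Moreover, $e_0u_R=O(f^{1+m/2})$ and $e_ku_R=0$ for $k\ge1$. Thus
$|\nabla u_R|^2=O(R^{-1}f^m)$, and $\|\nabla u_R\|^2=O(1)$. Since
$P^\epsilon_\theta\ge0$, Lemma~\ref{lemma.test} completes the proof.
\end{proof}

\subsection{A spectral gap}
When $\epsilon=0$, the horizontal vector fields are tangent to the level
sets of $t$, and this cancellation is not available. We use the theorem
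of Bourgain and Gamburd \cite{BG}: {\em if finitely many elements of
$SU(2)$ with algebraic entries generate a non-abelian free group, then
their action on $L^2(SU(2))$ by left translations has a spectral gap.}
For our generators, this means that there is $\kappa_0\in(0,1)$ with
\begin{equation}\label{eq.BG}
 \sum_{j=1}^2\|\phi(\gamma_j\,\cdot\,)-\phi\|^2\ge\kappa_0^2\,\|\phi\|^2
 \qquad\text{for }\phi\in L^2(K),\ \int_K\phi=0 .
\end{equation}
If $K$ is trivial, \eqref{eq.BG} is vacuous, and we take $\kappa_0=1/2$.

\begin{lemma}\label{lemma.gap}
Let $\epsilon=0$ and $0<\theta<\kappa_0$. There is $c>0$ such that
$$
 \int_{X\times K}|\nabla^Hu|^2\ge c\int_{X\times K}|u|^2,
 \qquad u\in\CI(X\times K),
$$
where $\nabla^Hu$ is the one-form $Z\mapsto\tilde Zu-i\theta\omega_1(Z)u$.
\end{lemma}

\begin{proof}
Put $\theta_1=\theta$ and $\theta_2=0$. Define unitary groups on
$L^2(K)$ by
$$
 U_j(s)\phi(y)=e^{-i\theta_js}\phi(\exp(s\xi_j)y).
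$$
They preserve the constants and their orthogonal complement. On the
constants, the quantity $\sum_j\|U_j(1)\phi-\phi\|^2$ equals
$|e^{i\theta}-1|^2\|\phi\|^2$. On the complement, it is at least
$(\kappa_0-\theta)^2\|\phi\|^2$, by \eqref{eq.BG}. Hence
\begin{equation}\label{eq.twisted}
 \|\phi\|\le C\sum_j\|U_j(1)\phi-\phi\|,\qquad\phi\in L^2(K).
\end{equation}

Regard $u$ as a function on $X$ with values in $L^2(K)$, and let
$D=\|\nabla^Hu\|$. Let $X'$ be the complement in $X$ of the two open
collars. It is connected, and $\nabla^H$ is the ordinary differential on
it. Let $\phi\in L^2(K)$ be the mean of $u$ over $X'$. The Poincar\'e
and trace inequalities on $X'$ give
\begin{equation}\label{eq.poincare}
 \|u-\phi\|_{L^2(X')}+\|u-\phi\|_{L^2(\pa X')}\le CD .
\end{equation}
On the collar $C_j\times[0,1]$, we have
$$
 \pa_s\bigl(U_j(B(s))u\bigr)=U_j(B(s))\,\nabla^H_{\pa_s}u .
$$
Integrating in $s$, we obtain
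\begin{equation}\label{eq.collar}
 \|U_j(B(s))u(\cdot,s)-u(\cdot,0)\|_{L^2(C_j)}\le CD,\qquad0\le s\le1 .
\end{equation}
For $s=1$, this and \eqref{eq.poincare} yield $\|U_j(1)\phi-\phi\|\le
CD$. So $\|\phi\|\le CD$, by \eqref{eq.twisted}. Now \eqref{eq.poincare}
bounds the norm of $u$ on $X'$ by $CD$, and \eqref{eq.collar} does the
same on the collars.
\end{proof}

\begin{proposition}\label{prop.invertible}
If $0<\theta<\kappa_0$, then $P^0_\theta:H^2(M_0)\to L^2(M_0)$ is
invertible.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lemma.gap} on each level set of $t$ and integrate
against \eqref{eq.volume}. This gives
\begin{equation}\label{eq.end}
 \|\nabla u\|^2\ge c\int_{\{t\ge4\}}|u|^2
\end{equation}
for $u\in\CIc(M_0)$, and hence for $u\in H^2(M_0)$. Choose
$0\le\chi\in\CIc(M_0)$ equal to $1$ outside $\{t\ge4\}$. Then
$P^0_\theta+c\chi\ge c$, and multiplication by $\chi$ is compact from
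$H^2$ to $L^2$. So $P^0_\theta$ is Fredholm of index zero. If
$P^0_\theta u=0$, then $\nabla u=0$, and $|u|$ is constant. By
\eqref{eq.end}, this constant is zero.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm.three}]
Take $\dim W=n$, the trivial group $K$, and the structure $\VV^1$. It has
a Hausdorff groupoid, by Theorem~\ref{thm.groupoid}. By
Proposition~\ref{prop.lie}, it agrees to infinite order with $\VV^0$,
whose metric has a cylindrical end. Lemma~\ref{lemma.limit} and
Proposition~\ref{prop.zero}, with $\theta=0$, give (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Take $\dim W=n-3$, $K=SU(2)$, and $\omega=\theta\alpha$ with
$0<\theta<\kappa_0$. Part (i) follows from Proposition~\ref{prop.lie} and
Lemma~\ref{lemma.taylor}. Part (ii) follows from
Theorem~\ref{thm.groupoid} and Lemma~\ref{lemma.limit}. Part (iii)
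follows from Propositions~\ref{prop.invertible} and~\ref{prop.zero}.
\end{proof}

The same estimates give two further statements.

\begin{corollary}
\begin{enumerate}[(i)]
\item For $K=SU(2)$ and $0<\theta<\kappa_0$, the operators $\Delta$ and
$P^0_\theta$ on the one Lie manifold $(M,\VV^0)$ have the same principal
symbol, and their limit operators are unitarily equivalent at every
boundary point. The second is invertible and the first is not Fredholm.
\item In every dimension $n\ge3$, the Taylor series of a Lie structure
and of an elliptic operator do not determine whether the operator is
Fredholm.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), combine Lemma~\ref{lemma.limit} with
Propositions~\ref{prop.zero} and~\ref{prop.invertible}. For (ii), apply
these two propositions and Lemma~\ref{lemma.taylor} to $P^0_\theta$ and
$P^1_\theta$, with $K$ trivial.
\end{proof}

\begin{remark}
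In (ii) the two structures have different holonomy groups. The factor
$SU(2)$ in Theorem~\ref{thm.main} makes the holonomy faithful already on
the boundary, so that the action on the radial variable no longer
changes the boundary groupoid. In particular, the Fredholm operators of
all Lie manifolds cannot be characterized by invertibility in the
reduced $C^*$-algebra of the boundary groupoid, in its full
$C^*$-algebra, or in any other completion that depends only on this
groupoid.
\end{remark}

\section{The Neumann problem\label{sec.neumann}}

In \cite{MN}, the boundary integral operators are shown to be Fredholm
by inverting the corresponding operators of the model at infinity. We
now show that this step is not valid on general Lie manifolds.

Let $S^1=\RR/4\ZZ$, and let $V\ge0$ be a non-zero smooth function on
$S^1$ that vanishes near $[-1,1]$. For a complete Riemannian manifold
$Y$, consider the domain
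$$
 N_Y=Y\times[-1,1]\subset Y\times S^1 .
$$
The operator $\Delta+V$ is invertible on $Y\times S^1$. As in \cite{MN},
its inverse defines the single layer potential of a function on $\pa
N_Y$. Let $S_Y$ be the boundary value of this potential. Its outward
normal derivative, taken from inside $N_Y$, is
$$
 \ha I+K_Y^*=\DN_Y\,S_Y,
$$
where $\DN_Y$ is the Dirichlet-to-Neumann map of $N_Y$.

If $Y=M_0$ is the interior of the Lie manifold of
Theorem~\ref{thm.three}, then $N_Y$ is a domain in the Lie manifold
$M_0\times S^1$. Its model at infinity is $N_{\hat X\times\RR}$.

\begin{theorem}
For $Y=\hat X\times\RR$, the operators
$$
 \DN_Y:H^1(\pa N_Y)\to L^2(\pa N_Y),\qquad
 \ha I+K_Y^*:L^2(\pa N_Y)\to L^2(\pa N_Y)
$$
are invertible. For $Y=M_0$, neither of them is Fredholm.
\end{theorem}

\begin{proof}
We have $L^2(\pa N_Y)=L^2(Y)\otimes\mathbb C^2$, and by separation of
variables all our operators are matrix functions of $\Delta_Y$. For
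$\lambda\ge0$, let $\DN(\lambda)$ and $\DN'(\lambda)$ be the $2\times2$
Dirichlet-to-Neumann matrices of $-\pa_s^2+\lambda+V$ on $[-1,1]$ and on
the complementary arc. The eigenvalues of $\DN(\lambda)$ are
$\sqrt\lambda\tanh\sqrt\lambda$ and $\sqrt\lambda\coth\sqrt\lambda$. The
matrix $\DN'(\lambda)$ is positive definite for all $\lambda\ge0$. By
comparison with the potentials $0$ and $\max V$, it equals
$\sqrt\lambda\,(I+o(1))$ as $\lambda\to\infty$.

The jump of the normal derivative gives
$S_Y=(\DN+\DN')^{-1}(\Delta_Y)$. Therefore $\DN_Y(1+\Delta_Y)^{-1/2}$ and
$\frac12I+K_Y^*$ are both of the form $b(\Delta_Y)$, with
$$
 b(\lambda)=(1+\lambda)^{-1/2}\DN(\lambda)\qquad\text{or}\qquad
 b(\lambda)=\DN(\lambda)\bigl(\DN(\lambda)+\DN'(\lambda)\bigr)^{-1}.
$$
In both cases $b$ is continuous on $[0,\infty)$, has an invertible limit
at infinity, and is singular exactly at $\lambda=0$.

For $Y=\hat X\times\RR$, the spectrum of $\Delta_Y$ is $[\lambda_0(\hat
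X),\infty)$, so $b(\Delta_Y)$ is invertible by \eqref{eq.brooks}. For
$Y=M_0$, we have $0\in\ess(\Delta_Y)$. Choose an orthonormal sequence
$u_k$ whose spectral supports lie in $[0,1/k]$, and a unit vector
$\zeta\in\ker b(0)$. Then $b(\Delta_Y)(u_k\otimes\zeta)\to0$, and so
$b(\Delta_Y)$ is not Fredholm.
\end{proof}

\end{document}
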